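# Proper estimators with Gaussian limits at the optimal rate in the current status mark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom, Jongbloed and Witte proved that two kernel estimators of the joint distribution function in the current status continuous mark model are pointwise asymptotically normal at rate $n^{2/5}$. Their estimators need not be distribution functions. We construct an estimator that is a distribution function for every sample and has a Gaussian limit, as a process in the mark, at the minimax rate $n^{s/(2s+1)}$, for any smoothness $s>1$ in time. The mark may have any fixed dimension. No smoothness is needed in the mark or in the inspection density. For $s>3/2$ the same estimator, with the same bandwidth, is $\sqrt n$-efficient for the time integrals of the distribution function. The key step is to determine the distance from a kernel estimator with bandwidth $h$ to the set of distribution functions. Under a positivity condition, it has exact order $\log n/(nh^2)$ for a continuous scalar mark, and the same order up to logarithms in every dimension.

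## 1. Introduction

Let $X\ge0$ be an event time, $Y\in\mathbb R^d$ a mark, and $T$ an inspection time independent of $(X,Y)$. We observe $n$ independent copies of $T$, of $\Delta=1\{X\le T\}$, and of $Y$ when $\Delta=1$. The target is $F_0(t,z)=P(X\le t,\,Y\le z)$, with inequalities between vectors read coordinatewise. Put
$$D_i(z)=\Delta_i1\{Y_i\le z\},\qquad\text{so that}\qquad E(D_i(z)\mid T_i)=F_0(T_i,z).$$
Let $\mathcal F$ be the set of distribution functions of probability measures on $[0,\infty)\times\mathbb R^d$. An estimator is *proper* if it always lies in $\mathcal F$.

### Previous results

The known results for this model concern $d=1$.

* The maximum likelihood estimator is inconsistent [4]. Discretising the mark to a fixed number of levels gives rate $n^{1/3}$ for the discretised distribution [5].

* Groeneboom, Jongbloed and Witte [1] studied
$$F_n^{(1)}(t,z)=\frac{\sum_i k((T_i-t)/h)\,D_i(z)}{\sum_i k((T_i-t)/h)}.\tag{1}$$
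Their main result, Theorem 3, assumes two continuous time derivatives of $F_0$ and of the density $g$ of $T$. It states that $n^{2/5}(F_n^{(1)}-F_0)(t_0,z_0)$ has a normal limit when $h=cn^{-1/5}$.

  Their second estimator also smooths in the mark. It has a normal limit if $F_0$ is also twice continuously differentiable in the mark (their Theorem 4 and Corollary 5). With probability tending to one, its density is positive on compact sets where the true density is continuous and positive (their Theorem 2). Neither estimator is proper. To estimate $EX$ efficiently they need a different bandwidth, $h=o(n^{-1/4})$.

* The maximum smoothed likelihood estimator of [2] is proper and consistent. A normal limit at rate $n^{2/5}$ is conjectured there on heuristic grounds.

* Jongbloed, van der Meulen and Pang [3] obtained the pointwise posterior contraction rate $(\log n/n)^{\rho/(3\rho+6)}$ for a $\rho$-Hölder density, $\rho\le1$, bounded above and below. This is at best $(\log n/n)^{1/9}$.

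To my knowledge, no proper estimator of the whole function $F_0$ has been shown to have pointwise rate $n^{2/5}$, or to have a limit distribution.

General correction methods do not supply one. Isotonisation can preserve the limit law of a kernel estimator (Mammen [7]; Westling, van der Laan and Carone [6]). However, it enforces only coordinatewise monotonicity, which does not give rectangles nonnegative mass. Projection onto $\mathcal F$ in the supremum norm preserves the uniform rate, by the triangle inequality. That argument does not preserve the pointwise rate, the limit law or $\sqrt n$-consistency of functionals.

### What is new

1. Theorem 1 bounds the distance from a kernel-type estimator to $\mathcal F$ from above and below. For $d=1$ and $h\asymp n^{-1/5}$ it has exact order $n^{-3/5}\log n$, which is smaller even than $n^{-1/2}$. The dimension affects only the power of the logarithm.
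2. Theorem 2 gives one proper estimator with a Gaussian process limit at the optimal rate, and with efficient time integrals at the same bandwidth. It covers every $d$, requires no smoothness in the mark, and allows $g$ to be discontinuous. Under the assumptions of [3], its pointwise error is $O_p(n^{-(1+\rho)/(3+2\rho)})$.
3. Corollary 3 shows that, under the local hypotheses used in [1], the estimator (1) can be made proper without changing its limit law.

For *improper* estimators, higher-order rates and process limits follow from standard regression arguments (compare Stute [11]), and I do not claim them as new.

The upper bound compares the estimator with a distribution function built from both the data and the unknown $F_0$. Comparison with a shape-respecting interpolant goes back to Kiefer and Wolfowitz [8]. To build ours for an arbitrary mark distribution, we apply ridge regression to the dyadic factorisation of orthants used in discrepancy theory [9]. Combining an optimal nonparametric rate with efficient functionals is the plug-in property of Bickel and Ritov [10].

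## 2. Results

We work on a time window normalised to $[0,1]$. Both $X$ and $T$ may fall outside it. The variable $z$ ranges over $\mathcal Z=(-\infty,\infty]^d$, and $\|H\|_I=\sup_{t\in I,\,z\in\mathcal Z}|H(t,z)|$.

Write $L=\log n$. Throughout, $h=h_n\to0$ and $nh^3/L\to\infty$. Put
$$I_h=[h,1-h],\qquad \rho_n=\sqrt{\frac L{nh}},\qquad \varepsilon_n=\frac{\gamma_nL}{nh^2},\qquad \gamma_n=\begin{cases}1,&d=1,\\ L^d,&d\ge2.\end{cases}$$
Positive constants $c,C$ do not depend on $n$ and may change from line to line. "With high probability" means with probability tending to one.

### Assumptions

**(G)** On $[0,1]$, $T$ has a density $g$ that is bounded and bounded away from zero.

**(P)** There are a probability measure $\nu$ on $\mathbb R^d$ and a measurable function $q$ such that
$$P(X\le t,\ Y\in S)=\int_S q(t,y)\,\nu(dy)\qquad(0\le t\le1,\ S\text{ Borel}).$$
For constants $\delta,C_0>0$ we have $0\le q\le C_0$ and $\delta\le\partial_tq\le C_0$. The functions $\partial_tq(\cdot,y)$ have a common modulus of continuity $\omega$.

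**(S)** For some $s>1$, the functions $F_0(\cdot,z)$ are uniformly bounded in the Hölder space $C^s[0,1]$. That is, their derivatives up to order $\lceil s\rceil-1$ are uniformly bounded, and the last is uniformly Hölder with exponent $s-\lceil s\rceil+1$.

For example, (P) holds if the conditional densities of $X$ given $Y=y$ are equicontinuous and uniformly bounded above and below on $[0,1]$. The measure $\nu$ is unknown and may have atoms or be singular.

### The distance to $\mathcal F$

Consider a linear smoother $\tilde F(t,z)=\sum_iw_i(t)D_i(z)$, whose weights are $C^2$ in $t$ and depend on the data only through $\mathbf T=(T_1,\dots,T_n)$. We say that it satisfies **(W)** on an interval $I$ if there are $C_1$ and $\eta_n\to0$ such that, with high probability, the following hold for all $t\in I$.

* **(W1)** $\sum_iw_i(t)=1$. We have $w_i(t)=w_i'(t)=0$ unless $T_i\in[0,1]\cap[t-2h,t+2h]$, and at most $C_1nh$ of the $T_i$ lie in that set.
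* **(W2)** $|w_i^{(r)}(t)|\le C_1/(nh^{1+r})$ for $r=0,1,2$.
* **(W3)** The function $m(t)=\sum_iw_i(t)(T_i-t)$ satisfies $|m(t)|\le\eta_nh$ and $|m'(t)|\le\eta_n$.

Fix a symmetric probability density $k\in C^2(\mathbb R)$ supported in $[-1,1]$. Lemma 7 shows that (1) satisfies (W) on $I_h$ if (G) holds and $g$ is continuous. A *slab* is a set of the form $\{y:a<y_j\le a'\}$.

**Theorem 1.** Let $\tilde F$ satisfy (W) on $I_h$, and put $\mathrm{dist}_n=\inf_{F\in\mathcal F}\|F-\tilde F\|_{I_h}$. Each of the following holds with high probability.

(a) Under (P), $\mathrm{dist}_n\le C\varepsilon_n$.

(b) Under (P), if some marginal of $\nu$ is continuous and $h\le n^{-\alpha}$ for some $\alpha>0$, then $\mathrm{dist}_n\ge cL/(nh^2)$.

(c) Suppose instead that, for some slab $S$, the function $t\mapsto P(X\le t,Y\in S)$ equals a constant in $(0,1)$ on a nondegenerate subinterval of $(0,1)$. If $h\le n^{-\alpha}$ for some $\alpha>0$, then $\mathrm{dist}_n\ge c\rho_n$.

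Thus for $d=1$, in the setting of (b), $\mathrm{dist}_n$ is negligible at the pointwise scale $(nh)^{-1/2}$ if and only if $nh^3/L^2\to\infty$. Part (c) shows that positivity in (P) cannot simply be dropped.

### The estimator

Divide $[0,1]$ into bins $B_j$ of length $b=1/\lceil n^{2/3}\rceil$, and let $n_j$ be the number of $T_i$ in $B_j$. For $u\in B_j$ put
$$\bar F(u,z)=n_j^{-1}\sum_{T_i\in B_j}D_i(z),$$
with value $0$ if the bin is empty. Fix an integer $p\ge1$, let $v(x)=(1,x,\dots,x^p)^\top$, and define
$$A_t=\int_{-t/h}^{(1-t)/h}v(x)v(x)^\top k(x)\,dx,\qquad K_h(t,u)=\frac1h\,v(0)^\top A_t^{-1}\,v\Big(\frac{u-t}h\Big)k\Big(\frac{u-t}h\Big).$$
For $t\in I_h$ this equals $h^{-1}K((u-t)/h)$ for a fixed kernel $K$, and $K=k$ when $p=1$. The pilot estimator, of Gasser–Müller type [12], is
$$\tilde F(t,z)=\int_0^1K_h(t,u)\bar F(u,z)\,du.\tag{2}$$
Our estimator $\hat F$ is any measurably chosen element of $\mathcal F$ with $J(\hat F)\le\inf_{\mathcal F}J+1$, where
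$$J(F)=\frac{\|F-\tilde F\|_{I_h}}{\varepsilon_n}+\frac{\|F-\tilde F\|_{[0,1]}}{\rho_n}.$$
It is proper by definition. Section 6 shows that a finite linear program computes such an estimator. Write
$$\Gamma(t;z,z')=F_0(t,z\wedge z')-F_0(t,z)F_0(t,z').$$

**Theorem 2.** Assume (G), (P) and (S). Let $p\ge\lceil s\rceil-1$, and let $n^{-1/3+\alpha}\le h\le C(L/n)^{1/(2s+1)}$ for some $\alpha>0$.

(a) With high probability, $\|\hat F-\tilde F\|_{I_h}\le C\varepsilon_n$ and $\|\hat F-F_0\|_{[0,1]}\le C\rho_n$.

(b) Let $t_0\in(0,1)$ be a Lebesgue point of $g$; this includes almost every point and every continuity point. Put
$$\mu_h(z)=\int K(x)\{F_0(t_0+hx,z)-F_0(t_0,z)\}\,dx,$$
which is $O(h^s)$ uniformly in $z$. Then $\sqrt{nh}\,\{\hat F(t_0,\cdot)-F_0(t_0,\cdot)-\mu_h\}$ converges weakly in $\ell^\infty(\mathcal Z)$ to a centred Gaussian process with covariance
$$\frac{\Gamma(t_0;z,z')}{g(t_0)}\int K^2 .$$

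(c) Suppose also that $p\ge\lceil s\rceil$ and $h\ge n^{-1/4+\alpha}$. Then $\sqrt n\int_0^t(\hat F-F_0)(u,z)\,du$ converges weakly in $\ell^\infty([0,1]\times\mathcal Z)$ to a centred Gaussian process with covariance
$$\int_0^{t\wedge t'}\frac{\Gamma(u;z,z')}{g(u)}\,du .$$
For each $(t,z)$, the estimator $\int_0^t\hat F(u,z)\,du$ is asymptotically efficient.

With $h\asymp n^{-1/(2s+1)}$ and $p\ge\lceil s\rceil$, part (b) gives the rate $n^{s/(2s+1)}$ for every $s>1$, and part (c) applies whenever $s>3/2$. Proposition 8 shows that this rate is minimax.

To compare with [1], take $s=2$ and $h=cn^{-1/5}$, and suppose that $\partial_t^2F_0(\cdot,z)$ is continuous near $t_0$.

* For $p=1$, the asymptotic variance at scale $n^{2/5}$ is that of [1]. The asymptotic bias is $\frac12c^2\,\partial_t^2F_0(t_0,z)\int x^2k$, without the term in $g'/g$.
* For $p=2$, the asymptotic bias is zero and (c) holds as well. If $X\le1$, then $1-\int_0^1\hat F(u,\infty)\,du$ estimates $EX$ and attains the information bound of [1, Section 5].

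**Corollary 3.** Let $d=1$, $t_0,z_0>0$ and $h=cn^{-1/5}$. Suppose that $F_0$ has a density $f_0$ on $[0,\infty)^2$ and that, near $(t_0,z_0)$:

* $g$ is positive and $C^2$;
* $\partial_t^2F_0$ is continuous and $\partial_zF_0$ is bounded;
* $f_0$ is continuous and positive.

Then for every sufficiently small rectangle $Q$ centred at $(t_0,z_0)$,
$$\inf_{F\in\mathcal F}\ \sup_Q|F-F_n^{(1)}|=O_p(n^{-3/5}\log n).$$
Hence any proper estimator within $1/n$ of this infimum has the same $n^{2/5}$ limit law as $F_n^{(1)}$ at every point of $Q$.

These conditions on $F_0$ and $g$ follow from those under which [1] proves both normality and positivity of the estimated density (Theorems 2–4 there).

## 3. A smoothing lemma

Choose $\ell$ with $n^2\le2^\ell<2n^2$, and let $\mathcal G=\{0,2^{-\ell},\dots,1\}^d$. A *cell* is a dyadic subcube of $(0,1]^d$ of side $2^{-\ell}$. All dyadic intervals are open on the left and closed on the right. We write $\|\cdot\|_2$ for the $L^2(\nu)$ norm.

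**Lemma 4.** Let $\nu$ be a probability measure on $(0,1]^d$ with uniform marginals, and let $1\le N\le n$. There is a function $R(y,y')$, constant on products of cells, such that
$$\|R(y,\cdot)\|_\infty\le N,\qquad\|R(y,\cdot)\|_2\le\sqrt N\qquad\text{for all }y.\tag{3}$$
Moreover, for $z\in\mathcal G$ the function $r_z(y')=1\{y'\le z\}-\int_{y\le z}R(y,y')\,\nu(dy)$ satisfies
$$\|r_z\|_\infty\le C\gamma_n,\qquad\|r_z\|_2\le C\gamma_n/\sqrt N.\tag{4}$$
The constant depends only on $d$.

*Proof.* Let $d=1$. Choose $j$ with $N/2<2^j\le N$. Put $R(y,y')=2^j$ if $y$ and $y'$ lie in the same dyadic interval of length $2^{-j}$, and $R(y,y')=0$ otherwise. Then (3) holds. Also $|r_z|\le1$, and $r_z$ vanishes outside one such interval. This gives (4).

Let $d\ge2$. Consider all products of $d$ dyadic intervals of length at least $2^{-\ell}$. Let $e(y)$ be the vector of indicators of these boxes, evaluated at $y$. Each point lies in exactly $M=(\ell+1)^d$ boxes, so $|e(y)|^2=M$.

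For $z\in\mathcal G$, binary expansion writes $\{y\le z\}$ as a disjoint union of at most $M$ boxes. Hence $1\{y\le z\}=a_z^\top e(y)$ for a vector $a_z$ with $|a_z|^2\le M$. Put
$$\Sigma=\int ee^\top d\nu,\qquad\lambda=M/N,\qquad R(y,y')=e(y)^\top(\Sigma+\lambda)^{-1}e(y').$$
Since $\Sigma$ is positive semidefinite,
$$\|(\Sigma+\lambda)^{-1}\|\le\frac1\lambda,\qquad\|\Sigma(\Sigma+\lambda)^{-2}\|\le\frac1{4\lambda}.$$
Therefore $|R|\le M/\lambda=N$, and $\|R(y,\cdot)\|_2^2=e(y)^\top\Sigma(\Sigma+\lambda)^{-2}e(y)\le N/4$. Finally,
$$r_z=a_z^\top e-a_z^\top\Sigma(\Sigma+\lambda)^{-1}e=\lambda\,a_z^\top(\Sigma+\lambda)^{-1}e .$$
So $|r_z|\le M$ and $\|r_z\|_2^2\le\lambda M/4=M^2/(4N)$. As $M\le CL^d$, this proves (4). ∎

## 4. The upper bound

The following proposition contains Theorem 1(a).

**Proposition 5.** Assume (P), and let $\tilde F$ satisfy (W) on $I$, where $I=I_h$ or $I=[0,1]$. With high probability,
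$$\|\tilde F-E(\tilde F\mid\mathbf T)\|_I\le C\rho_n,\tag{5}$$
and there is $F^\circ\in\mathcal F$ with $\|F^\circ-\tilde F\|_{I_h}\le C\varepsilon_n$. If $I=[0,1]$, the same $F^\circ$ satisfies
$$\|F^\circ-\tilde F\|_{[0,1]}\le C\varepsilon_n+\|\tilde F-F_0\|_{[0,1]}.\tag{6}$$

In this section we condition on a design $\mathbf T$ satisfying (W1)–(W3). Sums run over indices with $T_i\in[0,1]$. For bounded measurable $\psi$ put
$$\xi_i(\psi)=\Delta_i\psi(Y_i)-\int\psi(y)\,q(T_i,y)\,\nu(dy).$$

**Lemma 6.** There is a constant $C_*$, depending only on $d,C_0,C_1$, with the following property. For any deterministic family $\Psi_n$ of $O(n^{2d})$ bounded functions, with high probability
$$h^r\Big|\sum_iw_i^{(r)}(t)\,\xi_i(\psi)\Big|\le C_*\big(\rho_n\|\psi\|_2+\rho_n^2\|\psi\|_\infty\big)\tag{7}$$
for all $\psi\in\Psi_n$, $t\in I$ and $r\in\{0,1\}$.

*Proof.* The $\xi_i(\psi)$ are independent and centred. They are bounded by $2\|\psi\|_\infty$ and have variance at most $C_0\|\psi\|_2^2$. The coefficients $h^rw_i^{(r)}(t)$ are bounded by $C/(nh)$, and so is the sum of their squares.

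For fixed $\psi,t,r$, Bernstein's inequality therefore gives (7) with failure probability at most $2n^{-2d-3}$, if $C_*$ is large. Take a union bound over $\Psi_n$ and a grid in $I$ with $O(n^2)$ points and mesh at most $n^{-2}$.

By (W2), the left side of (7) is Lipschitz in $t$ with constant $C\|\psi\|_\infty/h^2$. So the error between grid points is at most $C\|\psi\|_\infty/(nh)^2$, which is absorbed by enlarging $C_*$. ∎

*Proof of Proposition 5.*

**Step 1: reduction to uniform marginals.** We use the distributional transform [13]. Let $\nu_j$ be the $j$th marginal distribution function of $\nu$. For independent uniform variables $V_j$, put
$$U_j=\nu_j(y_j-)+V_j\{\nu_j(y_j)-\nu_j(y_j-)\}.$$
If $y\sim\nu$, each $U_j$ is uniform and $y_j=\nu_j^{-1}(U_j)$ almost surely. Thus, almost surely and for all $z$, we have $y\le z$ if and only if $U_j\le\nu_j(z_j)$ for every $j$.

Apply this transform to the marks, using auxiliary independent variables. The law of $Y$ on $\{X\le1\}$ is absolutely continuous with respect to $\nu$. So the new marks satisfy (P) with the same constants, and the new reference measure has uniform marginals.

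The old $\tilde F$ and $F_0$ at $(t,z)$ equal the new ones at $(t,\nu_1(z_1),\dots,\nu_d(z_d))$. A distribution constructed for the new marks can be pushed forward by the quantile maps, and it then obeys the same relation. We may therefore assume that $\nu$ is as in Lemma 4 and that $z\in[0,1]^d$.

**Step 2: a small density for the noise.** Fix $\kappa\in(0,1)$ with $C_*(\sqrt\kappa+\kappa)\le\delta/8$. Put
$$N=\kappa h^2/\rho_n^2=\kappa nh^3/L,$$
which lies in $[1,n]$ for large $n$. Take $R$ from Lemma 4. Apply Lemma 6 to the functions $R(y,\cdot)$, and to $r_z$ and $1\{\cdot\le z\}$ for $z\in\mathcal G$. There are $O(n^{2d})$ distinct such functions.

Define $\varphi(t,y)=\sum_iw_i(t)\,\xi_i(R(y,\cdot))$. By (3) and (7), for all $t\in I$, all $y$ and $r=0,1$,
$$h^r|\partial_t^r\varphi(t,y)|\le C_*(\sqrt\kappa\,h+\kappa h^2)\le\delta h/8.\tag{8}$$

**Step 3: the mean part.** If $|T_i-t|\le2h$, then
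$$q(T_i,y)=q(t,y)+\partial_tq(t,y)(T_i-t)+O(h\,\omega(2h)).$$
By (W), we have $\sum|w_i|\le C$, $\sum|w_i'|\le C/h$, $\sum w_i'=0$ and $\sum w_i'(t)(T_i-t)=1+m'(t)$. Hence, uniformly in $t\in I$ and $y$,
$$\sum_iw_i(t)q(T_i,y)=q(t,y)+o(h),\qquad\sum_iw_i'(t)q(T_i,y)=\partial_tq(t,y)+o(1).$$
Put
$$q^*(t,y)=\sum_iw_i(t)q(T_i,y)+\varphi(t,y),\qquad\zeta=q^*-q.$$
Together with (8), these estimates give, for large $n$,
$$|\zeta|\le\delta h/4,\qquad|\partial_t\zeta|\le\delta/4\qquad\text{for }t\in I.\tag{9}$$

**Step 4: approximation of $\tilde F$.** Let $F^*(t,z)=\int_{y\le z}q^*(t,y)\,\nu(dy)$. For $z\in\mathcal G$, linearity gives
$$\tilde F(t,z)-F^*(t,z)=\sum_iw_i(t)\,\xi_i(r_z).$$
By (4) and (7), its absolute value is at most
$$C\gamma_n\big(\rho_n/\sqrt N+\rho_n^2\big)\le C\gamma_n\rho_n^2/h=C\varepsilon_n .$$
Applying (7) to $1\{\cdot\le z\}$ gives the bound in (5) for $z\in\mathcal G$.

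To pass to all $z$, consider the $d2^\ell$ dyadic slabs of width $2^{-\ell}$. A given observation produces a mark in a given slab with probability at most $C_0n^{-2}$. So the probability that some slab contains three observed marks is at most $2dn^2(C_0/n)^3\to0$.

Outside that event, rounding $z$ down to $\mathcal G$ changes $\tilde F$ by at most $2dC_1/(nh)$. It changes $F^*$ and $E(\tilde F\mid\mathbf T)$ by $O(n^{-2})$, because their $\nu$-densities are bounded. This proves (5), and also
$$\|\tilde F-F^*\|_I\le C\varepsilon_n.\tag{10}$$

**Step 5: a probability measure.** If $I=I_h$, extend $\zeta$ continuously to $[0,1]$, constant in $t$ on each of the two end intervals. Put
$$\chi(t)=\min\{t/h,\ 1,\ (1-t)/h\},\qquad q^\circ=q+\chi\zeta .$$
Then $q^\circ$ is Lipschitz in $t$ and equals $q$ at $t=0$ and $t=1$. By (9), for almost every $t$,
$$\partial_tq^\circ\ge\delta-\delta/4-\delta/4>0.$$
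Consider the measure with density $\partial_tq^\circ$ with respect to $dt\,\nu(dy)$ for $0<t\le1$, together with mass $q(0,y)\nu(dy)$ at time $0$. It is nonnegative and has total mass $P(X\le1)$. Put the remaining mass at time $2$, and call the resulting distribution function $F^\circ$.

On $I$ we have $F^\circ=F_0+\chi(F^*-F_0)$, so
$$F^\circ-\tilde F=\chi\,(F^*-\tilde F)+(1-\chi)(F_0-\tilde F).$$
Since $\chi=1$ on $I_h$, the remaining claims follow from (10). ∎

## 5. The lower bounds in Theorem 1

Again condition on a design satisfying (W1)–(W3).

*Proof of (b).* Let $\kappa>0$ be a constant to be chosen, and put $\pi=\kappa L/(nh^3)\to0$. Since a marginal of $\nu$ is continuous, there is a slab $S$ with $\nu(S)=\pi$. For integers $0\le j\le1/(40h)$ put $t_j=1/4+10jh$ and $t_j'=t_j+5h$, and let
$$V_j=\sum_i\{w_i(t_j')-w_i(t_j)\}\,\Delta_i1\{Y_i\in S\}.$$
This is the signed mass that $\tilde F$ gives to $(t_j,t_j']\times S$. It is a signed sum of four values of $\tilde F$, and the corresponding sum is nonnegative for every $F\in\mathcal F$. Hence
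$$\mathrm{dist}_n\ge-\tfrac14\min_jV_j.\tag{11}$$
The windows of radius $2h$ around all the $t_j$ and $t_j'$ are disjoint, so the $V_j$ are independent.

The success probability $t\mapsto\int_Sq(t,y)\,\nu(dy)$ has Lipschitz constant at most $C_0\pi$. For $t\ge1/5$ it lies in $[\delta\pi/5,\,C_0\pi]$. Also, (W1) and Cauchy–Schwarz give $\sum_iw_i(t)^2\ge1/(C_1nh)$. Therefore, for large $n$,
$$|EV_j|\le Ch\pi,\qquad\operatorname{Var}V_j\ge c\pi/(nh),$$
with constants independent of $\kappa$.

The summands of $V_j$ are bounded by $C_1/(nh)$. The Berry–Esseen error for $V_j$ is thus at most $C(nh\pi)^{-1/2}=Ch/\sqrt{\kappa L}=o(h)$. Let $\Phi$ be the standard normal distribution function. Using $\Phi(-x)\ge ce^{-x^2}$, we obtain
$$P(V_j\le-h\pi)\ge\Phi\big(-C_2\sqrt{\kappa L}\big)-o(h)\ge c\,n^{-C_2^2\kappa}-o(h),$$
where $C_2$ does not depend on $\kappa$.

Take $\kappa=\alpha/(2C_2^2)$. Since $h\le n^{-\alpha}$, this probability is at least $c\sqrt h$. There are at least $1/(40h)$ independent trials, so
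$$P\big(\min_jV_j>-h\pi\big)\le\exp(-ch^{-1/2})\to0.$$
As $h\pi=\kappa L/(nh^2)$, (11) proves (b). ∎

*Proof of (c).* Use the given slab, and place $\asymp1/h$ disjoint pairs of windows inside the given time interval. Now $EV_j=0$ and $\operatorname{Var}V_j\ge c/(nh)$. The Berry–Esseen error is $O((nh)^{-1/2})=o(h)$. Thus
$$P(V_j\le-\sqrt\kappa\,\rho_n)\ge\Phi\big(-C\sqrt{\kappa L}\big)-o(h),$$
and the proof finishes as in (b). ∎

## 6. The weights and the linear program

For $h\le1/2$, the range of integration defining $A_t$ contains $[0,1]$ or $[-1,0]$. So the matrices $A_t$ are uniformly positive definite. Differentiating gives
$$|\partial_t^rK_h(t,u)|\le Ch^{-1-r}\,1\{|u-t|\le h\},\qquad r=0,1,2.\tag{12}$$
The definition of $A_t$ also gives
$$\int_0^1K_h(t,u)(u-t)^j\,du=1\{j=0\},\qquad0\le j\le p.\tag{13}$$

Let $\bar g$ be the step function whose value $\bar g_j$ on $B_j$ is the average of $g$ over $B_j$. Define
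$$\Omega_n=\Big\{\Big|\frac{n_j}{nb\,\bar g_j}-1\Big|\le n^{-1/10}\ \text{ for all }j\Big\}.$$
Under (G), Chernoff's bound gives $P(\Omega_n^c)\le2b^{-1}\exp(-cn^{2/15})$. So, almost surely, $\Omega_n$ holds for all large $n$. Note also that $b/h\to0$ and $\sqrt n\,b\to0$.

**Lemma 7.** Under (G), the pilot (2) satisfies (W) on $[0,1]$. If $g$ is also continuous on $[0,1]$, then (1) satisfies (W) on $I_h$.

*Proof.* Work on $\Omega_n$, where $n_j\asymp nb$. This gives the count in (W1).

The weights of (2) are $w_i(t)=n_j^{-1}\int_{B_j}K_h(t,u)\,du$ for $T_i\in B_j$. So the rest of (W1), and (W2), follow from (12) and (13). Let $\bar T(u)$ be the mean of the inspection times in the bin containing $u$. By (13),
$$m(t)=\int_0^1K_h(t,u)\{\bar T(u)-u\}\,du.$$
Since $|\bar T(u)-u|\le b$, we get $|m|\le Cb$ and $|m'|\le Cb/h$. This is (W3).

For (1), let $\psi$ be Lipschitz and supported in $[-1,1]$. Bernstein's inequality on a grid of mesh $n^{-2}$, together with uniform continuity of $g$, gives
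$$\sup_{t\in I_h}\Big|\frac1{nh}\sum_i\psi\Big(\frac{T_i-t}h\Big)-g(t)\int\psi\Big|\to0$$
in probability. Let $G_0(t)$ and $G_1(t)$ be these normalised sums for $\psi(x)=k(x)$ and $\psi(x)=xk(x)$. The derivatives of these two functions are Lipschitz and integrate to zero. Hence $G_0-g$, $G_1$, $hG_0'$ and $hG_1'$ all tend to zero uniformly on $I_h$, in probability. Also $h^2G_0''$ is bounded on $\Omega_n$.

Since $w_i(t)=k((T_i-t)/h)/(nhG_0(t))$ and $m=hG_1/G_0$, conditions (W1)–(W3) follow. ∎

**Computation of $\hat F$.** We have $0\le\bar F\le1$, so by (12) the pilot is $C/h$-Lipschitz in $t$ for every sample. Choose a time grid containing $0,h,1-h,1$, so fine that $\tilde F$ varies by at most $\frac12\min(\varepsilon_n,\rho_n)$ between neighbouring points. In each mark coordinate use the observed values together with $0$.

Let $J_0$ be $J$ with its suprema restricted to the product grid. Minimising $J_0$ over subprobability measures on this grid is a linear program, of size polynomial in $n$ for fixed $d$. Take its lexicographically first solution and put the missing mass at time $2$.

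Given $F\in\mathcal F$, round its mass up to the grid and discard any mass that lies below no grid point. This leaves the values of $F$ on the grid unchanged, so $\min J_0\le\inf_{\mathcal F}J$. For a measure on the grid, rounding $(t,z)$ down shows that $J\le J_0+1$; if no grid point lies below $z$, both functions vanish there. The solution is therefore an admissible $\hat F$.

## 7. Proof of Theorem 2

The bandwidth conditions imply $h^s\le C\rho_n$ and $\varepsilon_n=o((nh)^{-1/2})$.

### Part (a)

By (P), $F_0$ is Lipschitz in $t$, uniformly in $z$. On $\Omega_n$ we therefore have $E(\bar F\mid\mathbf T)=F_0+O(b)$. By (12), (13) and Taylor's theorem,
$$E(\tilde F(t,z)\mid\mathbf T)=\int_0^1K_h(t,u)F_0(u,z)\,du+O(b)=F_0(t,z)+O(h^s+b),\tag{14}$$
uniformly in $(t,z)$. With (5), this gives $\|\tilde F-F_0\|_{[0,1]}\le C\rho_n$ with high probability.

Proposition 5 now gives $J(F^\circ)\le C$. Hence $J(\hat F)\le C+1$, which proves (a).

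### A limit theorem for arrays

We use the following special case of [14, Theorem 2.11.1]. Let $Z_{ni}(a)=c_{ni}1\{W_{ni}\in S_a\}$, where the $W_{ni}$ are independent for each $n$. Let $\{S_a\}$ be a pointwise measurable VC class, indexed by a totally bounded semimetric space with semimetric $\varrho$. Suppose that:

1. $\max_i|c_{ni}|\to0$ and $\sum_ic_{ni}^2=O(1)$;
2. $\sup_{\varrho(a,a')<\tau_n}\sum_iE\{Z_{ni}(a)-Z_{ni}(a')\}^2\to0$ whenever $\tau_n\to0$;
3. the covariance function of $\sum_iZ_{ni}$ converges pointwise.

Then $\sum_i(Z_{ni}-EZ_{ni})$ is asymptotically $\varrho$-equicontinuous and converges weakly to a tight centred Gaussian process with the limiting covariance.

We apply this conditionally on any design sequence for which $\Omega_n$ eventually holds. Finite-dimensional convergence and asymptotic equicontinuity then hold unconditionally, by dominated convergence. Orthants form a VC class, and $\mathcal Z$ is totally bounded for
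$$\varrho(z,z')=\nu(\{y\le z\}\,\triangle\,\{y\le z'\}).$$

### Part (b)

Put $c_i=\sqrt{nh}\,w_i(t_0)$. By (a) and (14), the process in (b) equals
$$\sum_ic_i\{D_i(z)-F_0(T_i,z)\}+o_p(1),$$
uniformly in $z$. By (W2), $\max_i|c_i|\to0$.

Let $\bar K$ be the bin-wise average of $K_h(t_0,\cdot)$. It vanishes outside $[t_0-2h,t_0+2h]$ and differs from $K_h(t_0,\cdot)$ by $O(b/h^2)$. Since $t_0$ is a Lebesgue point,
$$\frac1h\int_{|u-t_0|\le h}|\bar g(u)-g(t_0)|\,du\le\frac1h\int_{|u-t_0|\le2h}|g(u)-g(t_0)|\,du\to0 .$$
It follows that
$$\sum_ic_i^2=(1+o(1))\,h\int_0^1\frac{\bar K(u)^2}{\bar g(u)}\,du\longrightarrow\frac{\int K^2}{g(t_0)}.$$
By (P), $\sum_ic_i^2E\{D_i(z)-D_i(z')\}^2\le C\varrho(z,z')$. The covariance is $\sum_ic_i^2\,\Gamma(T_i;z,z')$. It has the stated limit, because $\Gamma$ is continuous in time and $c_i=0$ unless $|T_i-t_0|\le2h$. The limit theorem proves (b).

### Part (c): weak convergence

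First consider
$$\mathbb S_n(t,z)=\sqrt n\int_0^t(\bar F-F_0)(u,z)\,du.$$
Now put $c_i=\sqrt n\,b/n_j$ for $T_i\in B_j$, and sum over indices with $T_i\in[0,1]$. At most one bin is cut by $t$, and $F_0$ is Lipschitz in time. Hence, uniformly,
$$\mathbb S_n(t,z)=\sum_ic_i1\{T_i\le t\}\{D_i(z)-F_0(T_i,z)\}+O(\sqrt n\,b).\tag{15}$$

Here $\max_ic_i=O(n^{-1/2})$. Consider the measure that puts mass $c_i^2$ at each $T_i$. It gives $B_j$ mass $(1+o(1))\int_{B_j}du/\bar g(u)$, uniformly in $j$. Since $\bar g\to g$ in $L^1[0,1]$, it converges weakly to $du/g(u)$. So the covariances in (15) have the stated limit.

The sum of expected squared increments is at most $C\{|t-t'|+b+\varrho(z,z')\}$. The limit theorem therefore applies with semimetric $|t-t'|+\varrho(z,z')$. Thus $\mathbb S_n$ has the Gaussian limit stated in (c), and
$$\sup_{z,\ |t-t'|\le2h}|\mathbb S_n(t,z)-\mathbb S_n(t',z)|=o_p(1).\tag{16}$$

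Next, the functions $H_0(t,z)=\int_0^tF_0(u,z)\,du$ are uniformly bounded in $C^{s+1}$. Since $p\ge\lceil s\rceil$, (13) gives
$$\int K(x)H_0(t+hx,z)\,dx=H_0(t,z)+O(h^{s+1})\qquad(t\in I_h).$$
By Fubini's theorem, for $t\in I_h$,
$$\sqrt n\int_h^t(\tilde F-F_0)(u,z)\,du=\int K(x)\{\mathbb S_n(t+hx,z)-\mathbb S_n(h+hx,z)\}\,dx+O(\sqrt n\,h^{s+1}).$$
We have $\sqrt n\,h^{s+1}\le C\sqrt n\,h\rho_n=C\sqrt{hL}\to0$. By (16) and $\mathbb S_n(0,\cdot)=0$, the right side is $\mathbb S_n(t,z)+o_p(1)$, uniformly.

Finally, apply (a). Replacing $\tilde F$ by $\hat F$ on $I_h$ costs $O_p(\sqrt n\,\varepsilon_n)$, which is $o_p(1)$ because $h\ge n^{-1/4+\alpha}$. The two end intervals contribute $O_p(\sqrt n\,h\rho_n)=o_p(1)$. Using (16) once more for $t\notin I_h$, we obtain
$$\sup_{t,z}\Big|\sqrt n\int_0^t(\hat F-F_0)(u,z)\,du-\mathbb S_n(t,z)\Big|=o_p(1).\tag{17}$$
This proves the weak convergence.

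### Part (c): efficiency

Fix $(t,z_0)$ and put
$$\phi=\frac{1\{0\le T\le t\}}{g(T)}\,\{D(z_0)-F_0(T,z_0)\}.$$
On $\Omega_n$ we have $c_i=(1+o(1))/(\sqrt n\,\bar g(T_i))$, uniformly in $i$. Since $\bar g\to g$ in $L^2[0,1]$, Markov's inequality gives
$$\sum_i\Big(c_i-\frac1{\sqrt n\,g(T_i)}\Big)^2\to0$$
in probability. This sum bounds the conditional variance of the difference between the sum in (15) and $n^{-1/2}\sum_i\phi_i$. With (17), it shows that the estimator is asymptotically linear with influence function $\phi$.

For every $F\in\mathcal F$ we have $E_F\phi=\int_0^t(F-F_0)(u,z_0)\,du$. Also $\phi$ is bounded and orthogonal to all functions of $T$. So $\phi$ is a gradient of the functional, whether or not $g$ is known. It remains to show that $\phi$ lies in the closed tangent space.

For smooth $\beta$ with compact support in $(0,1)$, define
$$q_\beta(u,y)=q(u,y)\big[1+\beta(u)\{1\{y\le z_0\}-F_0(u,z_0)\}\big].$$
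If $\|\beta\|_\infty+\|\beta'\|_\infty$ is small, then $\partial_uq_\beta\ge\delta/2$. Also $q_\beta=q$ at $u=0$ and $u=1$. Keeping the law on $\{X>1\}$ unchanged, we get a distribution function $F_\beta\in\mathcal F$ with
$$F_\beta(u,z)=F_0(u,z)+\beta(u)\,\Gamma(u;z,z_0).\tag{18}$$
The likelihood ratio of one observation is
$$1+\beta(T)\{D(z_0)-F_0(T,z_0)\}.\tag{19}$$
For $\Delta=1$ this is the definition of $q_\beta$. For $\Delta=0$ it follows from (18) with $z=\infty$.

Thus $\beta(T)\{D(z_0)-F_0(T,z_0)\}$ is the score of the path $\theta\mapsto F_{\theta\beta}$, along which (P) and (S) hold. Letting $\beta\to1_{[0,t]}/g$ in $L^2$ shows that $\phi$ is a limit of scores. It is therefore the efficient influence function. An estimator that is asymptotically linear in the efficient influence function is efficient [15, Lemma 25.23]. ∎

## 8. Optimality of the rates

The bounds in Theorem 2(a) are uniform over laws that satisfy (P) and (S) with common constants and modulus. So is the pointwise bound $O_p(h^s+(nh)^{-1/2})$, by (a), (14) and Chebyshev's inequality. The choices $h\asymp n^{-1/(2s+1)}$ and $h\asymp(L/n)^{1/(2s+1)}$ therefore attain, respectively, the following two lower bounds.

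**Proposition 8.** Let $F_0$ and $g$ satisfy (G), (P) and (S). Let $t_0\in(0,1)$ and $0<F_0(t_0,z_0)<1$. There are $c>0$ and a class $\mathcal C\ni F_0$, satisfying (P) and (S) with common $\nu$, constants and modulus, such that
$$\liminf_n\ \inf_{\check F}\ \sup_{F\in\mathcal C}P_F\big(|\check F-F|(t_0,z_0)\ge cn^{-s/(2s+1)}\big)>0,$$
$$\liminf_n\ \inf_{\check F}\ \sup_{F\in\mathcal C}P_F\big(\|\check F-F\|_{[0,1]}\ge c(L/n)^{s/(2s+1)}\big)>0.$$
The infima are over all estimators, proper or not.

*Proof.* This is the usual bump construction. Let $\mathcal C$ consist of the $F_\beta$ with $\beta$ in a small ball of $C^s$. The formula for $q_\beta$ and (18) show that (P) and (S) hold uniformly on $\mathcal C$.

Take $\beta(u)=a\tau^s\psi((u-u_0)/\tau)$, where $\psi$ is smooth and supported in $[-1,1]$, $\psi(0)=1$, and $a>0$ is small. By (19) and the chi-square bound, the Kullback–Leibler divergence of the $n$-sample law from that under $F_0$ is at most $Ca^2n\tau^{2s+1}$. By (18), for $u_0$ near $t_0$,
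$$(F_\beta-F_0)(u_0,z_0)\ge ca\tau^s.$$

For the first bound take $u_0=t_0$ and $\tau=n^{-1/(2s+1)}$. The divergence is bounded, so the two-point bound [16, Theorem 2.2] applies.

For the second take $\tau=(L/n)^{1/(2s+1)}$ and $M\asymp1/\tau$ bumps with disjoint supports near $t_0$. These alternatives and $F_0$ are pairwise separated by $ca\tau^s$. For small $a$ the divergences are at most $\frac1{10}\log M$. The multiple-hypothesis bound [16, Theorem 2.5] applies. ∎

## 9. Proof of Corollary 3

Write $Q=[t_1',t_2']\times[z_1,z_2]$. Choose $t_1<t_1'$, $t_2>t_2'$ and $\eta>0$ so that the hypotheses hold on a neighbourhood of $[t_1,t_2]\times[z_1-\eta,z_2]$.

Replace $Y$ by $\max(Y,z_1)$. Replace $X$ by $\max(X,t_1)$ if $Y\le z_2$, and by a fixed time later than $t_2$ otherwise. For large $n$, this changes neither $F_0$ nor $F_n^{(1)}$ on $Q$.

Take as reference measure a unit mass at $z_1$ plus Lebesgue measure on $(z_1,z_2]$. For $t\in[t_1,t_2]$ the new pair has
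$$q(t,z_1)=F_0(t,z_1),\qquad q(t,y)=\int_0^tf_0(x,y)\,dx\quad(z_1<y\le z_2).$$
Since $\partial_zF_0$ is bounded, $q$ is bounded after modification on a null set of $y$.

For $y>z_1$, the derivative $\partial_tq=f_0$ is uniformly continuous and bounded above and below. At $y=z_1$, the derivative $\partial_tF_0(t,z_1)$ is continuous and at least $\int_{z_1-\eta}^{z_1}f_0(t,y)\,dy\ge c$.

After normalising the reference measure and rescaling $[t_1,t_2]$ to $[0,1]$, conditions (P) and (G) hold and $g$ is continuous. The rescaled time side of $Q$ eventually lies in $I_h$. Lemma 7 and Theorem 1(a) give the bound $O_p(n^{-3/5}\log n)$. Since this is $o_p(n^{-2/5})$, the limit law is preserved. ∎

## 10. Scope

The window on which positivity is assumed must be specified, and the bandwidth is not chosen adaptively. For $d\ge2$, a factor $(\log n)^d$ remains between the upper and lower bounds of Theorem 1. The results concern projected kernel estimators, and do not settle the conjecture of [2] about the maximum smoothed likelihood estimator.
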